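\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{{\bf R}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Is}{\operatorname{Is}}
\newcommand{\SL}{{\bf SL}}
\newcommand{\PSL}{{\bf PSL}}
\newcommand{\sA}{{\mathsf A}}
\newcommand{\sK}{{\mathsf K}}
\newcommand{\sN}{{\mathsf N}}
\newcommand{\sS}{{\mathsf S}}
\newcommand{\mcE}{{\mathcal E}}
\newcommand{\mcO}{{\mathcal O}}
\newcommand{\mcP}{{\mathcal P}}
\newcommand{\mfg}{{\mathfrak g}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exem}[theo]{Example}

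\begin{document}

\title{Maximal extensions and classification of\\ quasihomogeneous Lorentzian 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Lorentzian manifold is quasihomogeneous if it is locally homogeneous on a dense open set but not everywhere. Dumitrescu and Melnick asked whether smooth three-dimensional examples exist. We show that they do, and we find them all. They are modelled on an explicit countable family of simply connected inextendible manifolds, each of which is a chain of homogeneous patches glued along null horizons. These models are real analytic, contrary to the published statement that there is no analytic example. We determine their isometry groups and decide which of them are geodesically complete. In every dimension at least three we obtain complete analytic Lorentzian manifolds which are not locally homogeneous although their isometry group has an open dense orbit.
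\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Une variété lorentzienne est quasihomogène si elle est localement homogène sur un ouvert dense sans l'être partout. En réponse à une question de Dumitrescu et Melnick, nous montrons qu'il en existe en dimension trois et nous les classons. Elles sont toutes analytiques et modelées sur une famille dénombrable explicite de variétés inextensibles, dont certaines sont géodésiquement complètes.
\end{abstract}

\section{Introduction}

By Gromov's open-dense orbit theorem \cite[3.3.A]{Gromov}, a rigid geometric structure of algebraic type whose local automorphisms have a dense orbit is locally homogeneous on a dense open set. The theorem says nothing about the complement of this set, and it is an old problem to decide when the complement is empty, see \cite[7.3.C]{DAG} and \cite[Question 1.2]{Frances}. For metrics, the first nontrivial case is that of Lorentzian 3-manifolds. We treat it here with no assumption of compactness or analyticity. Call a point {\em homogeneous} if the germs of Killing fields at this point span the tangent space. A connected manifold is {\em locally homogeneous} if all its points are homogeneous. We call it {\em quasihomogeneous} if the homogeneous points are dense and some point is not homogeneous.

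Quasihomogeneous affine connections exist on surfaces \cite{DG}. For Lorentzian 3-manifolds, the known results point the other way. Dumitrescu \cite{Dumitrescu} excluded closed analytic examples. Frances \cite{Frances} excluded closed smooth examples whose isometry group has a dense orbit, and smooth examples whose Killing algebra has dimension at least 4 on a dense open set. He also constructed examples of class $C^1$. Dumitrescu and Melnick stated that there is no analytic example at all \cite[Theorem 1]{DM}, and asked \cite[Question 1]{DM}: {\em if a smooth Lorentzian metric on a connected 3-manifold is locally homogeneous on a dense open set, must it be locally homogeneous everywhere?}

The answer is no. On the group $\SL_2(\R)=\{\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right);\ ad-bc=1\}$, consider the metric
\begin{equation}\label{eq:intro}
db\,dc-da\,dd-c^2(a\,dc-c\,da)^2 .
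\end{equation}
Its isometry group is transitive on $\{c\neq0\}$, and its traceless Ricci tensor vanishes exactly on $\{c=0\}$. This metric is analytic, so {\em Theorem 1 of \cite{DM} does not hold as stated} (see Remark~\ref{rem:DM}). Our main purpose is to show that \eqref{eq:intro} and its obvious variants account for all smooth examples.

The plan has a parallel in the work of Bavard and Mounoud \cite{BM} on Lorentzian surfaces with a Killing field. They start from an explicit incomplete piece, the ribbon. They assemble copies of it into a universal extension, to which its local reflections extend, and use this extension as a model space. They reach the boundary of a symmetric region along a null geodesic, on which the curvature continues the function that defines the metric \cite[\S3]{BM}. We borrow their language of universal extensions and uniformisation, with homogeneous spaces in place of ribbons. In their setting the function defining the metric is arbitrary. In ours, the equation along the null geodesic forces it to be a power, and smoothness forces the exponent to be an integer.

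Our pieces, called {\em patches}, are the homogeneous metrics
\begin{equation}\label{eq:patch}
\frac{2\,dt\,d\zeta+dr^2+|dx|^2}{r^2}+\eps\,\frac{dt^2}{r^{p+4}},
\qquad (t,\zeta)\in\R^2,\ r>0,\ x\in\R^{n-3}.
\end{equation}
They are Siklos waves \cite{Siklos}. For $\eps=-1$ they are the Schr\"odinger spacetimes with exponent $z=2+p/2$ of \cite{BMcG,Son}. When $p$ is a positive integer and $\eps=\pm1$, infinitely many patches fit together into a manifold $E^n_{p,\eps}$ with metric
\begin{equation}\label{eq:ext}
\frac{2\,du\,dv+|dY|^2-|Y|^2du^2}{\rho^2}+\eps\,\frac{\sin^pu}{\rho^{p+4}}\,du^2,
\qquad (u,v)\in\R^2,\ Y=(\rho,y),\ \rho>0,\ y\in\R^{n-3}.
\end{equation}
We call it the {\em universal extension} of the patch, and we call the hypersurfaces $\{\sin u=0\}$ its {\em horizons}.

\begin{theo}[Propositions \ref{prop:ext} and \ref{prop:geod}]\label{th:exist}
For $n\geq3$, the analytic Lorentzian manifold $E^n_{p,\eps}$ is quasihomogeneous and inextendible. It is geodesically complete if and only if $p$ is even and $\eps=-1$. In that case its isometry group has an open dense orbit.
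\end{theo}

The coordinates \eqref{eq:ext} are not new. They are due to Blau, Hartong and Rollier, who used them to complete the Schr\"odinger spacetime with $z=2$. They wrote down the metric for $z>2$, with $|\sin u|^p$ in place of $\sin^pu$, and left open whether it is complete \cite[\S3.4]{BHR}. We settle this for all $z\geq3$, which is the part of that range where the metric is $C^2$ (Remark~\ref{rem:BHR}).

In dimension three we write $E_{p,\eps}$. Its isometry group is the semidirect product of a three-dimensional solvable group and an infinite dihedral group, and it contains every local isometry (Proposition~\ref{prop:isom}). Thus $E_{p,\eps}$ can serve as a model space, and our main result says that no other model is needed.

\begin{theo}[uniformisation, see \S\ref{ss:unif}]\label{th:class}
Let $M$ be a smooth quasihomogeneous Lorentzian 3-manifold. After multiplication of the metric by a positive constant, $M$ is modelled on exactly one of the manifolds
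$$E_{p,-1}\quad(p=1,2,3,\dots),\qquad E_{p,1}\quad(p=2,4,6,\dots).$$
That is, $M$ has an atlas of isometric charts with values in this model, whose transition maps are restrictions of global isometries. In particular the metric of $M$ is real analytic, its Killing algebra has dimension three at every point, and its non-homogeneous points form a closed totally geodesic null surface.
\end{theo}

\begin{coro}\label{cor:complete}
Up to homothety, a geodesically complete quasihomogeneous Lorentzian 3-manifold has universal cover $E_{p,-1}$ for a unique even integer $p\geq2$.
\end{coro}

The models are noncompact and their Killing algebra has dimension three, so they do not conflict with the theorems of \cite{Dumitrescu} and \cite{Frances} recalled above. We do not attempt a classification in higher dimension.

The proof of Theorem~\ref{th:class} has two parts. We first show that a generic homogeneous region carries an invariant null vector field which tends to zero at its boundary. This rests on the orbits of the curvature and its derivatives under the Lorentz group, as in \cite{Dumitrescu,DM,Frances}. The link between non-closed orbits, null directions and totally geodesic null foliations is known in relativity \cite{CHP,Hervik}, and we prove what we need of it. A Riccati equation along a null geodesic then identifies the region with a patch. In the second part we cross the boundary. Here a priori anything could lie on the other side, including infinitely many different regions. The curvature along geodesics is compared with that of the universal extension, and this leaves only one possibility.

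\tableofcontents

\section{Maximal extensions}

All manifolds are connected, and all metrics are $C^\infty$ unless otherwise stated. In dimension $n$ we put $\Ric_0=\Ric+(n-1)g$. We write $X^\flat=g(X,\cdot)$.

\subsection{Patches. Extension across the horizon}

\begin{defi}[patches]
For real numbers $p>0$ and $\eps$, the {\em patch} $X^n_{p,\eps}$ is the Lorentzian manifold \eqref{eq:patch}.
\end{defi}

A patch is homogeneous under the translations in $t,\zeta,x$ and the dilations
$$(t,\zeta,r,x)\mapsto(\lambda^{2+p/2}t,\ \lambda^{-p/2}\zeta,\ \lambda r,\ \lambda x).$$
For $\eps=0$ it has constant curvature $-1$. The substitution $(t,\zeta)\mapsto(kt,\zeta/k)$ multiplies $\eps$ by $k^2$, so for $\eps\neq0$ we may take $\eps=\pm1$. We call $\eps$ the {\em sign} of the patch.

\begin{lemm}[Ricci tensor of a Siklos metric]\label{lem:ricci}
Let $g=\rho^{-2}(2\,du\,dv+|dY|^2+h(u,Y)du^2)$, where $Y=(\rho,y)\in\R^{n-2}$ and $\rho>0$. Then
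$$\Ric_0=-\frac12\Big(\Delta_Yh-\frac{n-2}{\rho}\,\partial_\rho h\Big)du^2 .$$
\end{lemm}

\begin{proof}
The metric $\hat g=\rho^2g$ is a pp-wave. It satisfies $\widehat{\Ric}=-\frac12\Delta_Yh\,du^2$, $\hat\nabla d\rho=\frac12\partial_\rho h\,du^2$, $\hat\Box\rho=0$ and $\hat g(d\rho,d\rho)=1$. Insert these in the conformal change formula
$$\Ric=\widehat{\Ric}+(n-2)\rho^{-1}\hat\nabla d\rho+\big(\rho^{-1}\hat\Box\rho-(n-1)\rho^{-2}\hat g(d\rho,d\rho)\big)\hat g .\qedhere$$
\end{proof}

In the rest of this section $p$ is a positive integer and $\eps=\pm1$, unless otherwise stated. On $E^n_{p,\eps}$ we put
$$K=\partial_v,\qquad w=\frac{\sin u}{\rho}.$$
The field $K$ is a null Killing field, and $K^\flat=\rho^{-2}du$. The $k$-th {\em strip} is the open set $\{k\pi<u<(k+1)\pi\}$.

\begin{prop}[universal extension]\label{prop:ext}
The $k$-th strip of $E^n_{p,\eps}$ is isometric to the patch with exponent $p$ and sign $(-1)^{kp}\eps$. Moreover
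\begin{equation}\label{eq:ric}
\Ric_0=-\frac{\eps}{2}(p+2)(p+n+1)\,w^p\,K^\flat\otimes K^\flat .
\end{equation}
The non-homogeneous points of $E^n_{p,\eps}$ are exactly the points of the horizons.
\end{prop}

\begin{proof}
The formulas
$$t=-\cot u,\qquad (r,x)=\frac{Y}{|\sin u|},\qquad \zeta=v+\frac12|Y|^2\cot u$$
define a diffeomorphism from the strip onto $\{r>0\}$. They give
$$2\,dt\,d\zeta+dr^2+|dx|^2=\frac{2\,du\,dv+|dY|^2-|Y|^2du^2}{\sin^2u},
\qquad \frac{dt^2}{r^{p+4}}=\frac{|\sin u|^p}{\rho^{p+4}}\,du^2 ,$$
which proves the first assertion. Formula \eqref{eq:ric} is Lemma~\ref{lem:ricci} with $h=-|Y|^2+\eps\rho^{-p-2}\sin^pu$. It shows that $\Ric_0$ vanishes on the horizons and nowhere else. So local isometries are not transitive near a point of a horizon.
\end{proof}

\subsection{Geodesics}

\begin{prop}[completeness]\label{prop:geod}
If the domain of a maximal geodesic $\gamma$ of $E^n_{p,\eps}$ has a finite endpoint, then $\Ric_0(\dot\gamma,\dot\gamma)$ is unbounded near that endpoint. In particular $E^n_{p,\eps}$ is inextendible. It is geodesically complete if and only if $p$ is even and $\eps=-1$, and then its isometry group is transitive on the union of the strips.
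\end{prop}

\begin{proof}
The quantities $P=g(\dot\gamma,K)=\dot u/\rho^2$ and $\mcE=g(\dot\gamma,\dot\gamma)$ are constant. Suppose first that $P=0$. Then $u$ is constant. By the Euler--Lagrange equations, $Y$ is a geodesic of the complete metric $|dY|^2/\rho^2$ and $\dot v/\rho^2$ is constant. So $\gamma$ is complete. This also shows that the null hypersurfaces $\{u=\mathrm{const}\}$ are totally geodesic.

Suppose that $P\neq0$. With $u$ as parameter, the Euler--Lagrange equations for $Y$ read
$$y''=-y,\qquad \rho''=-\rho-\frac{\mcE}{P^2\rho^3}-\frac{\eps(p+2)}{2}\,\frac{\sin^pu}{\rho^{p+3}} .$$
Put $Z=e^{iu}/\rho$, so that $w=\operatorname{Im}Z$. The derivative with respect to the affine parameter is $P\rho^2\,d/du$. Hence $\dot Z=P(i\rho-\rho')e^{iu}$ and $\ddot Z=-P^2\rho^3(\rho''+\rho)Z$, which gives
\begin{equation}\label{eq:Z}
\ddot Z=\Big(\mcE+\frac{\eps(p+2)}{2}P^2w^p\Big)Z,\qquad \operatorname{Im}(\overline Z\dot Z)=P .
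\end{equation}
Assume that $\Ric_0(\dot\gamma,\dot\gamma)$ is bounded near a finite endpoint. By \eqref{eq:ric}, so is $w$. Then $Z$ solves a linear equation with bounded coefficients, and $Z,\dot Z$ have limits at the endpoint. The limit of $Z$ is not zero, because $P\neq0$. So $\rho,\dot\rho,u,\dot u$ have finite limits, and those of $\rho$ and $\dot u$ are nonzero. The equation $y''=-y$ gives limits for $y$ and $\dot y$. The conservation of $\mcE$ gives a limit for $\dot v$, hence for $v$. Thus $\gamma$ extends, a contradiction.

In a proper extension of $E^n_{p,\eps}$, some geodesic would leave $E^n_{p,\eps}$ in finite time with bounded curvature. So there is no such extension.

The imaginary part of the first equation of \eqref{eq:Z} shows that
$$\dot w^2-\mcE w^2-\eps P^2w^{p+2}$$
is constant. If $p$ is even and $\eps=-1$, then $w$ is bounded and $\gamma$ is complete. In the other cases there is a point where $\eps w^p>0$. At this point choose $\dot u$, then $\dot\rho$, then $\dot v$ so that $P=1$, $\frac{d}{ds}|w|=|w|^{1+p/2}$ and $\mcE=0$. The equation for $|w|$ persists, and its solution blows up in finite time.

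Finally, on a complete simply connected analytic manifold every isometry between connected open subsets extends to a global isometry \cite[Ch.~VI, Cor.~6.2]{KN}. In the complete case all the strips are isometric to the same homogeneous patch, and the last assertion follows.
\end{proof}

\begin{rema}\label{rem:BHR}
Let $p\geq2$ be real, let $\eps=-1$, and replace $\sin^pu$ by $|\sin u|^p$ in \eqref{eq:ext}. Up to a shift of $u$ and the sign of $v$, this is the metric (3.31) of \cite{BHR} with $z=2+p/2$ and $\omega=1$. It is of class $C^2$. The proof above applies with $|w|^p$ in place of $w^p$, and shows that it is geodesically complete.
\end{rema}

\subsection{Isometry group}

From now on $n=3$. A {\em null frame} is a basis $(\ell,e,m)$ with $g(\ell,m)=g(e,e)=1$, all other products being zero.

\begin{lemm}[adapted frame of a patch]\label{lem:frame}
Let $p>0$ and $\eps$ be real. On $X_{p,\eps}$ the fields
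$$\ell=r^{-p/2}\partial_\zeta,\qquad e=r\partial_r,\qquad m=r^{2+p/2}\partial_t-\frac\eps2\,\ell$$
form a null frame, and
\begin{gather}
[\ell,e]=\frac p2\,\ell,\qquad[\ell,m]=0,\qquad[e,m]=\Big(2+\frac p2\Big)m+\frac{\eps(p+2)}{2}\,\ell,\label{eq:brackets}\\
\Ric_0=-\frac\eps2(p+2)(p+4)\,\ell^\flat\otimes\ell^\flat .\label{eq:ric3}
\end{gather}
If $\eps=\pm1$, the values of $g$, $R$ and $\nabla R$ at a point determine $p$, $\eps$ and this frame, up to the change $(\ell,e,m)\mapsto(-\ell,e,-m)$.
\end{lemm}

\begin{proof}
The brackets are immediate, and \eqref{eq:ric3} follows from Lemma~\ref{lem:ricci}. The tensor $\Ric_0$ determines $\eps$ and, up to sign, a constant multiple $\ell'$ of $\ell$. Then $\nabla\Ric_0$ determines $\nabla\ell'$. As $\partial_\zeta$ is a Killing field,
$$g(\nabla_X\ell',X)=-\frac p2\,g(X,e)\,g(X,\ell')\quad\text{for all }X .$$
This determines $\frac p2e$, hence $p$ and $e$, and then $\pm(\ell,m)$.
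\end{proof}

The Iwasawa decomposition
$$\begin{pmatrix}a&b\\c&d\end{pmatrix}=
\begin{pmatrix}\cos u&-\sin u\\ \sin u&\cos u\end{pmatrix}
\begin{pmatrix}\rho^{-1}&0\\0&\rho\end{pmatrix}
\begin{pmatrix}1&2v\\0&1\end{pmatrix}$$
identifies $E_{p,\eps}$ with the universal cover of $\SL_2(\R)$. We have $w=c$ and $K^\flat=a\,dc-c\,da$. The first term of \eqref{eq:ext} is the bi-invariant metric $db\,dc-da\,dd$. So the metric is
\begin{equation}\label{eq:sl2}
db\,dc-da\,dd+\eps\,c^p(a\,dc-c\,da)^2 .
\end{equation}
Let $B_1,B_2\in\SL_2(\R)$ be upper triangular, with upper left entries $\lambda_1,\lambda_2>0$. The map $A\mapsto B_1AB_2^{-1}$ multiplies $c$ by $(\lambda_1\lambda_2)^{-1}$ and $a\,dc-c\,da$ by $\lambda_2^{-2}$. Hence the group
$$\sS=\{(B_1,B_2);\ \lambda_1^p\lambda_2^{p+4}=1\}$$
preserves \eqref{eq:sl2}. It is diffeomorphic to $\R^3$, so its action lifts to $E_{p,\eps}$. It multiplies $c$ by $\lambda_2^{4/p}$. By the Bruhat decomposition it is therefore simply transitive on $\{c>0\}$ and on $\{c<0\}$, and so on each strip.

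Let $\Delta$ be the group of those maps $(u,v,\rho)\mapsto(\pm u+k\pi,\pm v,\rho)$, with equal signs and $k$ an integer, which preserve $\sin^pu$. It is an infinite dihedral group of isometries, and it is transitive on the strips of a given sign. The stabiliser of a strip is generated by the half-turn $(t,\zeta)\mapsto(-t,-\zeta)$. The axis of this half-turn is a geodesic orthogonal to $\partial_t$ and $\partial_\zeta$, so it plays the part of the generic reflections of \cite{BM}.

\begin{prop}[extension of local isometries]\label{prop:isom}
Every isometry between connected open subsets of $E_{p,\eps}$ is the restriction of a global isometry, and $\Is(E_{p,\eps})=\sS\rtimes\Delta$.
\end{prop}

\begin{proof}
Let $\varphi$ be such an isometry, and let $x$ be a point of its domain lying in a strip. By \eqref{eq:ric}, $\varphi(x)$ lies in a strip of the same sign. Exactly two elements of $\Delta$ send the first strip to the second. Composing each with a unique element of $\sS$, we obtain two isometries that send $x$ to $\varphi(x)$. One multiplies $K$ by a positive number and the other by a negative number. By Lemma~\ref{lem:frame}, one of them has the same differential as $\varphi$ at $x$, and so it extends $\varphi$. Thus every isometry is, in a unique way, the product of an element of $\sS$ and an element of $\Delta$. Since $\Delta$ is countable, $\sS$ is the identity component.
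\end{proof}

\begin{exem}
For even $p$ the metric \eqref{eq:sl2} descends to $\PSL_2(\R)$. The connected group $\sS$ then has two orbits, one of which is open and dense. For $\eps=-1$ the metric is complete.
\end{exem}

\begin{rema}\label{rem:DM}
We use no statement from \cite{DM}. The Killing algebra of $E_{p,\eps}$ is three-dimensional, solvable and not unimodular, as predicted in \cite[\S2]{DM}. The stabiliser in $\sS$ of the identity matrix is unipotent, so our examples belong to the case treated in \cite[\S4]{DM}. For even $p$, the group $\sS$ preserves the analytic null field $w^{p/2}K$. The argument of \cite[\S2]{DM} against invariant null fields does not apply to this field, because it vanishes on the horizons.
\end{rema}

\section{Geometry associated with an open orbit}

In this section $M$ is a quasihomogeneous Lorentzian 3-manifold. Passing to a cover, we assume that it is oriented and time-oriented.

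\subsection{Curvature map. Non-closed orbits}

Let $V$ be Minkowski 3-space with a fixed null frame $(\ell,e,m)$, identified with its dual by the metric. Let $G$ be the identity component of its orthogonal group, and $\mfg$ the Lie algebra of $G$. Let $\mcP\to M$ be the principal $G$-bundle of positive null frames whose first vector points to the future. The components of $(R,\nabla R,\dots,\nabla^jR)$ define a map $\kappa_j:\mcP\to W_j$, where $W_j$ is a sum of tensor powers of $V$. It satisfies $\kappa_j(bk)=k^{-1}\kappa_j(b)$ for $k\in G$. We use Singer's theorem in the following form: {\em a connected manifold on which each $\kappa_j$ takes its values in a single orbit is locally homogeneous}. See \cite{Singer} and, for indefinite metrics, \cite[\S1.6]{Gromov} or \cite[\S2]{Frances}.

For a frame $b$ over $x$, the stabilisers of the $\kappa_j(b)$ are defined by polynomial equations and decrease with $j$. So they are constant for large $j$. Let $d(x)$ be the dimension of their intersection, and let $M_0$ be the set where $d$ is minimal.

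\begin{lemm}[generic components]\label{lem:generic}
The set $M_0$ is open. Let $U$ be one of its components. Over $U$, each $\kappa_j$ takes its values in a single orbit $\mcO_j$. The boundary $\partial U$ is not empty, and for all large $j$ the map $\kappa_j$ sends the frames over $\partial U$ into $\overline{\mcO_j}\smallsetminus\mcO_j$.
\end{lemm}

\begin{proof}
Let $b$ be a frame over $x\in M_0$, and choose $j_0$ such that the stabiliser of $\kappa_{j_0}(b)$ has dimension $d(x)$. By semicontinuity and minimality, there is a neighbourhood of $x$ over which the stabiliser of $\kappa_j$ has dimension $d(x)$ for all $j\geq j_0$. So $M_0$ is open.

Over a homogeneous point, the lifts of Killing fields annihilate $\kappa_j$ and span $T\mcP$ modulo the fibres. There the image of $d\kappa_j$ is $\mfg\cdot\kappa_j$. Near $x$ and for $j\geq j_0$, the space $\mfg\cdot\kappa_j$ has constant dimension. By density it contains the image of $d\kappa_j$ at all frames near $x$. Along a path of such frames we can therefore write $\frac{d}{ds}\kappa_j=X(s)\kappa_j$ with $X(s)\in\mfg$ smooth, and $\kappa_j$ stays in one orbit. By projection the same holds for $j<j_0$. As $U$ is connected, this proves the assertion on $\mcO_j$.

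If $\partial U$ were empty, $M=U$ would be locally homogeneous by Singer's theorem. Finally, let $j$ be so large that the stabilisers of the points of $\mcO_j$ have the minimal dimension. A point of $\partial U$ over which $\kappa_j$ took values in $\mcO_j$ would belong to $M_0$. This is impossible, since $U$ is a component of the open set $M_0$.
\end{proof}

Let $\sA$ be the group of boosts $a_t:(\ell,e,m)\mapsto(t\ell,e,t^{-1}m)$, $t>0$. Let $\sN$ be the group of null rotations $n_z=\exp(zN)$, where $N\ell=0$, $Ne=\ell$ and $Nm=-e$. Let $\sK\subset G$ be a circle subgroup such that $G=\sK\sN\sA=\sK\sA\sK$. The stabiliser of the line $\R\ell$ is $\sA\sN$.

Let $W$ be a sum of tensor powers of $V$. A vector of $W$ has {\em weight} $k$ if $a_t$ multiplies it by $t^k$. The span $W^{\geq0}$ of the vectors of nonnegative weight is invariant under $\sA\sN$. For $k\in G$, we say that $q\in W$ is {\em aligned} with the null line $k(\R\ell)$ if $k^{-1}q\in W^{\geq0}$.

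Two elementary facts will be used. The orbits of $\sN$ are closed, because a polynomial map $z\mapsto n_zq$ is constant or proper. Consequently, {\em a vector $q$ of weight zero has a closed $G$-orbit}, since $Gq=\sK\sN q$.

\begin{lemm}[non-closed orbits]\label{lem:orbit}
Let $q\in W$ have a non-closed orbit. Then $q$ is aligned with exactly one null line. If this line is $\R\ell$, then
\begin{enumerate}
\item the stabiliser of $q$ is either trivial or equal to $\sN$;
\item if $g_i\in G$ and $g_iq$ converges to a point outside $Gq$, then $g_i\ell\to0$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $g_iq$ converge to a point outside $Gq$. Then $g_i$ leaves every compact set. After extraction, $g_i=k_ia_{t_i}k_i'$ with $k_i,k_i'\in\sK$, $t_i\to0$ and $k_i'\to k'$. Since $a_{t_i}k_i'q$ is bounded, the components of negative weight of $k_i'q$ tend to zero. So $k'q\in W^{\geq0}$. If $q$ were aligned with two lines, we could assume that they are $\R\ell$ and $\R m$. Then $q$ would have weight zero and a closed orbit.

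(1) By uniqueness, the stabiliser lies in $\sA\sN$. An element of $\sA\sN\smallsetminus\sN$ is conjugate to some $a_t$ with $t\neq1$. If it fixed $q$, the orbit would contain a vector of weight zero. So the stabiliser is a subgroup of $\sN\simeq\R$ defined by polynomial equations.

(2) Write $g_i=k_in_{z_i}a_{t_i}$ with $k_i\in\sK$, so that $g_i\ell=t_ik_i\ell$. Suppose that along a subsequence $k_i$ converges and $t_i\to t\in(0,\infty]$. The vectors $q_i=n_{z_i}a_{t_i}q\in W^{\geq0}$ then converge to some $q_\infty\notin Gq$. The vectors $a_{t_i}^{-1}q_i$ lie in the closed set $\sN q$. If $t<\infty$ they converge to $a_t^{-1}q_\infty$, which is not in $Gq$. If $t=\infty$ they converge to a vector of weight zero, and $Gq$ is closed. Both cases are contradictory.
\end{proof}

\subsection{The invariant null field}

Fix a component $U$ of $M_0$. Choose $j_0$ so large that the last assertion of Lemma~\ref{lem:generic} holds for all $j\geq j_0$, and that over $U$ the stabilisers of the $\kappa_j$ no longer change from $j_0$ on. Choose a frame $b_0$ over $U$ such that $q=\kappa_{j_0}(b_0)$ is aligned with $\R\ell$. For $j\geq j_0$, the vector $\kappa_j(b_0)$ has a non-closed orbit and projects to $q$. By Lemma~\ref{lem:orbit} it is also aligned with $\R\ell$.

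Let $H\subset\sN$ be the stabiliser of $q$. The frames over $U$ at which $\kappa_{j_0}=q$ form a principal $H$-bundle $Q$, on which all the $\kappa_j$ are constant. Their first vector defines a null vector field on $U$, which we also denote by $\ell$. Applying Lemma~\ref{lem:orbit}-(2) in a local section of $\mcP$, we obtain
\begin{equation}\label{eq:zero}
\ell\to0\quad\text{at every point of }\partial U .
\end{equation}

In a local section of $Q$, the connection form is a field of linear maps $\Lambda:V\to\mfg$. If a tensor has constant components $T$ in this section, its covariant derivative has components $X\mapsto\Lambda(X)T$. Apply this to $q$. Since $\kappa_{j_0+1}$ is constant on $Q$, the map $\Lambda$ is constant, and independent of the section, modulo the Lie algebra of $H$. As $H$ fixes $\ell$, the tensor $\nabla\ell$ has constant components on $Q$. In particular it is $H$-invariant.

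Any two points of $M$ are joined by a broken null geodesic. So there is a null geodesic $\gamma:[0,1]\to M$ with $\gamma([0,1))\subset U$ and $\gamma(1)\in\partial U$. We fix one and put $\eta=g(\dot\gamma,\ell)$.

\begin{lemm}[exit along a null geodesic]\label{lem:exit}
Suppose that $\nabla_\ell\ell=0$. Then $\eta$ does not vanish on $[0,1)$, and it tends to $0$ as $s\to1$. Moreover, there is no constant $\delta$ such that $g(\nabla_X\ell,X)=\delta\,g(X,\ell)^2$ for all $X$.
\end{lemm}

\begin{proof}
By \eqref{eq:zero}, $\eta\to0$. If $\eta$ vanishes somewhere, the null vector $\dot\gamma$ is a multiple of $\ell$ there. As $\ell$ is a geodesic field, $\dot\gamma$ is then a constant multiple of $\ell$ on $[0,1)$, which contradicts \eqref{eq:zero}. A constant $\delta$ as in the statement would give $\dot\eta=\delta\eta^2$, and no nonzero solution of this equation tends to $0$ in finite time.
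\end{proof}

\begin{prop}[invariant frame]\label{prop:invframe}
The group $H$ is trivial, so that $Q$ is a null frame field $(\ell,e,m)$ on $U$. There are constants $\theta,\alpha,\delta,\beta,\nu,\mu,\tau$ such that
\begin{equation}\label{eq:conn}
\begin{array}{lll}
\nabla_\ell\ell=\theta\ell, &\quad \nabla_e\ell=\alpha\ell, &\quad \nabla_m\ell=\delta\ell+\tau e,\\[2pt]
\nabla_\ell e=\beta\ell, &\quad \nabla_ee=\nu\ell, &\quad \nabla_me=\mu\ell-\tau m,\\[2pt]
\nabla_\ell m=-\theta m-\beta e, &\quad \nabla_em=-\alpha m-\nu e, &\quad \nabla_mm=-\delta m-\mu e .
\end{array}
\end{equation}
They satisfy
\begin{equation}\label{eq:jacobi}
\theta(\alpha-\beta)=0,\qquad \theta\nu=\beta^2-\tau^2,\qquad \theta\mu+\delta(\tau-\alpha)+\nu(\beta-\alpha)=0 .
\end{equation}
\end{prop}

\begin{proof}
Suppose that $H=\sN$. The endomorphism $\nabla\ell$ commutes with the regular nilpotent $N$, so it is a polynomial in $N$. Its image lies in $\ell^\perp$, so this polynomial has no constant term. Now $N$ is skew-symmetric, $N\ell=0$ and $N^2X=-g(X,\ell)\ell$. Hence $\nabla_\ell\ell=0$ and $g(\nabla_X\ell,X)$ is a constant multiple of $g(X,\ell)^2$. This contradicts Lemma~\ref{lem:exit}. So $H$ is trivial and $\Lambda$ is constant.

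To obtain \eqref{eq:conn}, it suffices to show that $\Lambda(X)$ preserves $\R\ell$ when $X\in\ell^\perp$. Consider the geodesic with initial velocity $X$, and the parallel frame $\bar b(s)$ along it which starts in $Q$. The frame of $Q$ at time $s$ is $\bar b(s)k(s)$ with $k(s)\in G$ and $k(0)=1$. If $x(s)$ denotes the velocity read in the frame of $Q$, then
$$\dot x=-\Lambda(x)x,\qquad \dot k=k\Lambda(x).$$
So $\kappa_{j_0}(\bar b(s))=k(s)q$ is analytic in $s$. Its derivatives at $s=0$ are obtained by contracting covariant derivatives of $R$ with copies of $X$. All these tensors, as well as $X$, have nonnegative weights. Hence $k(s)q\in W_{j_0}^{\geq0}$ for small $s$. By the uniqueness in Lemma~\ref{lem:orbit}, $k(s)$ preserves $\R\ell$, and so does $\dot k(0)=\Lambda(X)$.

From \eqref{eq:conn} we get
$$[\ell,e]=(\beta-\alpha)\ell,\qquad[\ell,m]=-\delta\ell-(\beta+\tau)e-\theta m,\qquad[e,m]=-\mu\ell-\nu e+(\tau-\alpha)m .$$
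The relations \eqref{eq:jacobi} are the components of the Jacobi identity along $m$, $e$ and $\ell$.
\end{proof}

We are free to apply a constant null rotation, which replaces $e$ by $e+z\ell$ and fixes $\ell$. This preserves the form of \eqref{eq:conn}. It leaves $\theta$ and $\tau$ unchanged and replaces $\alpha$ by $\alpha+z\theta$. If $\theta=0$, we have
\begin{equation}\label{eq:sym}
g(\nabla_X\ell,X)=g(X,\ell)\,g\big(X,(\alpha+\tau)e+\delta\ell\big),
\end{equation}
and so $\delta$ is replaced by $\delta-z(\alpha+\tau)$.

\subsection{Identification of the patches}

\begin{lemm}\label{lem:theta}
We have $\theta=0$.
\end{lemm}

\begin{proof}
Suppose that $\theta\neq0$. By a null rotation we may assume that $\alpha=\tau$. Then \eqref{eq:jacobi} gives $\beta=\tau$ and $\nu=\mu=0$. Let $T$ be a tensor of weight zero with constant components. The generator of $\sA$ kills it, so by \eqref{eq:conn}
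$$\nabla T=\tau\,(m^\flat\otimes NT+\ell^\flat\otimes N'T),$$
where $N'\ell=e$, $N'e=-m$ and $N'm=0$. As $N$ raises weights by one and $N'$ lowers them by one, $\nabla T$ again has weight zero and constant components.

Applied twice to $T=e$, this shows that $R(\cdot,\cdot)e$ has weight zero. Up to symmetries, the only component of $R$ that does not involve $e$ is $g(R(\ell,m)\ell,m)$, which also has weight zero. So $R$ has weight zero, and by induction so does every $\nabla^jR$. Then $\mcO_{j_0}$ is closed, a contradiction.
\end{proof}

\begin{prop}[the generic components are patches]\label{prop:patches}
The scalar curvature of $M$ is a negative constant. Normalise it to $-6$. Then each component $U$ of $M_0$ is locally isometric to a patch $X_{p,\eps}$, where $p$ is a positive integer and $\eps=\pm1$. Moreover $M_0=\{d=0\}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:theta}, Lemma~\ref{lem:exit} applies. Together with \eqref{eq:sym}, it shows that $\alpha+\tau\neq0$. By a null rotation we may assume that $\delta=0$. Then \eqref{eq:jacobi} reduces to
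$$\beta^2=\tau^2,\qquad\nu(\beta-\alpha)=0 .$$
Put $\xi=g(\dot\gamma,e)$. Since $\gamma$ is null, $2\eta\,g(\dot\gamma,m)=-\xi^2$. Differentiating $\eta$ and $\xi$ by means of \eqref{eq:conn}, we find
\begin{equation}\label{eq:euler}
\dot\eta=(\alpha+\tau)\,\xi\eta,\qquad \dot\xi=\frac{\tau-\beta}{2}\,\xi^2+\nu\xi\eta+\mu\eta^2 .
\end{equation}
The function $\eta$ is bounded, does not vanish, and tends to $0$. By the first equation, $\xi$ is unbounded. By the second, this requires $\beta\neq\tau$. Hence $\beta=-\tau\neq0$. Then $\beta-\alpha=-(\alpha+\tau)\neq0$, and so $\nu=0$.

Multiply the metric by $\tau^2$, and replace $e$ by $-e$ if necessary, so that $\tau=1$. Define the real number $p\neq0$ by $\alpha+1=-p/2$. Then \eqref{eq:euler} becomes
$$\dot\eta=-\frac p2\,\xi\eta,\qquad\dot\xi=\xi^2+\mu\eta^2 .$$
As $\dot\xi$ is bounded below and $\xi$ is unbounded, $\xi\to+\infty$ when $s\to1$. Since $\eta\to0$, it follows that $p>0$. We have $\frac{d}{ds}(1/\xi)=-1-\mu\eta^2/\xi^2$, and therefore $\xi=(1-s)^{-1}+O(1-s)$. Integrating the first equation gives
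\begin{equation}\label{eq:asym}
\eta^2\sim C\,(1-s)^p\quad\text{as }s\to1,\qquad C>0 .
\end{equation}

The brackets of the frame are now those of \eqref{eq:brackets}, with $\eps=-2\mu/(p+2)$. Two frames with the same constant brackets correspond under a local diffeomorphism. So $U$ is locally isometric to $X_{p,\eps}$, by maps which match the frames. We have $\eps\neq0$, since a metric of constant curvature has closed orbits $\mcO_j$.

By \eqref{eq:ric3}, the function $\Ric_0(\dot\gamma,\dot\gamma)$ is a nonzero constant multiple of $\eta^2$ on $[0,1)$. It is smooth on $[0,1]$. By \eqref{eq:asym} and Taylor's formula, $p$ is an integer. We may then take $\eps=\pm1$.

The scalar curvature of $M$ has zero differential at homogeneous points, so it is constant. It equals $-6$ on a patch, so the same rescaling works for every $U$. The last assertion holds because $H$ is trivial.
\end{proof}

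\section{Classification}

We keep the assumptions of the previous section, with scalar curvature $-6$. We know the components of $M_0$. We do not yet know that $M_0$ is dense, nor how its components are arranged.

\subsection{Crossing the boundary}

For $q\in W_1$, let $D(q)$ be the sum of the squares of the $3\times3$ minors of the linear map $\mfg\to W_1$, $X\mapsto Xq$. This is a polynomial in $q$, and it is nonzero exactly when $q$ has a discrete stabiliser. By Proposition~\ref{prop:patches}, a point of $M$ over which $D\circ\kappa_1\neq0$ lies in $M_0$. By Lemma~\ref{lem:frame}, $D\circ\kappa_1$ does not vanish on a patch.

Let $\gamma:J\to M$ be a geodesic of any causal type, defined on an open interval. Choose a parallel frame along it, and let $F(s)$ be the value of $\kappa_1$ in this frame. Suppose that $\gamma(s_0)\in M_0$. Choose an isometry $\varphi$ from a neighbourhood of $\gamma(s_0)$ into a strip of some $E_{p,\eps}$. It carries the initial data of $\gamma$ and of the frame to those of a maximal geodesic $\bar\gamma:\bar J\to E_{p,\eps}$ with a parallel frame. Let $\bar F$ be the corresponding function on $\bar J$. It has three properties:
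\begin{itemize}
\item[(i)] $\bar F$ is analytic, and equals $F$ near $s_0$;
\item[(ii)] $D\circ\bar F$ is not identically zero;
\item[(iii)] $\bar F$ is unbounded near any finite endpoint of $\bar J$, by Proposition~\ref{prop:geod}.
\end{itemize}

\begin{lemm}[continuation of the curvature]\label{lem:cont}
We have $J\subset\bar J$, and $F=\bar F$ on $J$.
\end{lemm}

\begin{proof}
We first make an observation. {\em If $s_1\in J$ and $\gamma$ maps an interval $(s_1,s_2)$ into $M_0$, then the restriction of $F$ to this interval extends analytically across $s_1$.} Indeed, apply the construction above at a point of $(s_1,s_2)$. This gives a function $\bar F_1$ on an interval $\bar J_1$, possibly coming from another model. The function $F$ is analytic on $(s_1,s_2)$, since $M_0$ is locally isometric to patches. So $F=\bar F_1$ on $(s_1,s_2)\cap\bar J_1$. As $F$ is bounded on compact subsets of $J$, property (iii) gives $s_1\in\bar J_1$, and $\bar F_1$ is the required extension.

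Now let $[s_0,s_1)$ be the largest interval of this form contained in $J\cap\bar J$ on which $F=\bar F$. Suppose that $s_1\in J$. By (iii), $s_1\in\bar J$. The smooth functions $F$ and $\bar F$ then have the same Taylor series at $s_1$. By (i) and (ii), the Taylor series of $D\circ\bar F$ at $s_1$ is not zero. So the same is true of $D\circ F$, and $D\circ F$ does not vanish on some interval $(s_1,s_2)$. Thus $\gamma$ maps this interval into $M_0$.

By the observation, $F$ agrees to the right of $s_1$ with a function analytic near $s_1$. This function has the same Taylor series as $\bar F$ at $s_1$, so it is $\bar F$. This contradicts the maximality of $s_1$. The times before $s_0$ are treated by reversing $\gamma$.
\end{proof}

\begin{prop}[charts]\label{prop:charts}
Every point of $M$ has a neighbourhood isometric to an open subset of some $E_{p,\eps}$.
\end{prop}

\begin{proof}
Let $x\in\overline{M_0}$. Choose a convex neighbourhood $O$ of $x$, a point $x_0\in O\cap M_0$, and an isometry $\varphi$ from a neighbourhood of $x_0$ into a strip of some $E_{p,\eps}$. By Lemma~\ref{lem:cont}, the map
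$$\Phi=\exp_{\varphi(x_0)}\circ\,d\varphi_{x_0}\circ\exp_{x_0}^{-1}$$
is defined on all of $O$. By the same lemma, along a geodesic issued from $x_0$ and along its image, the curvature tensors have the same components in corresponding parallel frames. The Jacobi equations along the two geodesics are therefore the same. Hence $\Phi$ is a local isometry; this is Cartan's classical argument.

The preimage under $\Phi$ of the union of the strips is dense in $O$, and it lies in $M_0$. So $O\subset\overline{M_0}$. Thus $\overline{M_0}$ is open and closed, and it equals $M$.
\end{proof}

\subsection{Uniformisation}\label{ss:unif}

\begin{proof}[Proof of Theorem~\ref{th:class}]
Proposition~\ref{prop:charts} is a local statement, so it holds without orientability assumptions. For odd $p$, the translation $u\mapsto u+\pi$ is an isometry from $E_{p,1}$ to $E_{p,-1}$. So we may take all the charts in the list of the theorem.

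By Proposition~\ref{prop:ext} and Lemma~\ref{lem:frame}, two different models of this list have no isometric open subsets. As $M$ is connected, all the charts have the same model, and it is unique. By Proposition~\ref{prop:isom}, the transition maps are locally restrictions of elements of $\sS\rtimes\Delta$. They are analytic, so the metric of $M$ is analytic in this atlas. The germs of Killing fields come from $\sS$, so they form an algebra of dimension three. By Proposition~\ref{prop:ext}, the non-homogeneous points correspond to the horizons. These are null and totally geodesic, as we saw in the proof of Proposition~\ref{prop:geod}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
The atlas of Theorem~\ref{th:class} has a developing map, which is a local isometry from the universal cover $\widetilde M$ to the model. A local isometry from a geodesically complete manifold to a connected one is a covering map \cite[Ch.~7, Cor.~29]{ONeill}. The model is simply connected, so it is isometric to $\widetilde M$ and hence complete. By Proposition~\ref{prop:geod}, $p$ is even and $\eps=-1$.
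\end{proof}

\begin{rema}
Conversely, a manifold modelled on $E_{p,\eps}$ is quasihomogeneous as soon as one of its charts meets a horizon. Moreover, a smooth quasihomogeneous 3-manifold is determined up to local isometry by an arbitrarily small open subset: such a subset determines the scale, the integer $p$ and, for even $p$, the sign $\eps$.
\end{rema}

\end{document}
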